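# Stack Discipline and Composition for Interpretations beyond Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interpretation of dimension $k$ represents each output element by a $k$-tuple of input elements. Bojańczyk, Kiefer and Lhote proved that string-to-string interpretations can be evaluated by nested loops, and deduced that string-to-string MSO interpretations are closed under composition. We determine how far these facts extend. In every monadically dependent class of structures, every first-order definable linear order on tuples is listed by a bounded nest of loops over single elements. This property, required of a class and its transductions, characterises monadic dependence.

We deduce that MSO interpretations of all dimensions between classes of ordered graphs of bounded clique-width are closed under composition. For interpretations from trees to ordered graphs, bounded clique-width of the outputs is also necessary for an effective backwards translation of MSO.

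## 1 Introduction

An *interpretation* is a transformation of relational structures in which output elements are tuples of input elements, and output relations are defined by formulas. For first-order logic (FO), interpretations are closed under composition. For monadic second-order logic (MSO), the usual argument works only for tuples of length one, which is the case of Courcelle's transductions [10]. With longer tuples, a set of output elements is a relation on the input, and MSO cannot quantify over relations.

Bojańczyk, Kiefer and Lhote [4] found an exception. They showed that string-to-string MSO interpretations are the polyregular functions [2], which are computed by programs with nested for-loops and are closed under composition. The reason is that a definable linear order on tuples of positions obeys a *stack discipline*: nested loops can list it. Their proof uses factorisation forests and is tied to strings. Since then, Bojańczyk [3] has shown that the number of loops cannot be bounded in terms of the dimension, and Gallot, Lhote and Nguyễn [15] have determined the growth rates of interpretations on trees. Colcombet, Lhote and Ohlmann [9] have proved that inverse images of regular languages stay regular when tuples are replaced by sets of positions, again for string-to-string functions.

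This leaves the question of which property of strings is responsible. We give one answer for inputs and one for outputs.

For inputs, the answer is *monadic dependence* [1], which says that arbitrary graphs cannot be encoded in the class using colours and FO formulas. We prove that stack discipline holds in every monadically dependent class. This covers strings, trees and graphs of bounded clique-width. It also covers classes of unbounded clique-width, such as permutations avoiding a fixed pattern, posets of bounded width, and all other classes of bounded twin-width [7]. Conversely, every class that is not monadically dependent transduces one in which stack discipline fails.

For outputs, the answer is *bounded clique-width in the presence of a linear order*. Under this assumption, every MSO property of the output is an MSO property of the input. The order cannot be dropped, since composition already fails for strings represented by their successor relation [4].

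The proof of stack discipline does not decompose the input. It describes one procedure for cutting a linear order into intervals, and shows by compactness that the procedure stops after a bounded number of rounds. Its one external ingredient is a dichotomy of Shelah [20]. Compactness was used in a similar way for the Flipper game [14]. The proof of composition uses uncrossing of minimum cuts, in the manner of [17], to obtain a definable partition of the output. The aim of making a decomposition definable comes from [5].

**Outline.** Section 2 describes interpretations and the classes of structures that we use, and Section 3 describes for-programs. Section 4 states the main theorem and proves stack discipline. Section 5 proves closure under composition. The converse statements are proved in Appendix A.

## 2 Interpretations

### 2.1 Logic and interpretations

Vocabularies are finite and relational. Input structures are finite and nonempty. Infinite structures appear only in Section 4.2.

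**Definition 1.** An *FO interpretation* consists of:

1. a finite set of *components*, each with a dimension $k\ge 0$ and an FO formula that selects $k$-tuples of input elements;
2. for each output relation and each choice of components for its arguments, an FO formula that defines the relation on the corresponding tuples.

The output universe is the disjoint union of the selected sets of tuples. *MSO interpretations* are defined in the same way with MSO formulas, whose free variables range over elements.

Inside formulas, we treat an output element as a tuple of variables together with a case distinction on its component. By substitution, an FO formula about the output of an FO interpretation is equivalent to an FO formula about the input.

### 2.2 Inputs and outputs

**Monadic dependence.** A class $\mathcal D$ is *transduced* from $\mathcal C$ if there is a fixed FO interpretation, with one component of dimension 1, that produces every member of $\mathcal D$ from some member of $\mathcal C$ expanded with unary predicates. This relation between classes is transitive. A class is *monadically dependent* if the class of all finite graphs is not transduced from it.

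**Clique-width.** A *graph* is a structure whose relations have arity at most two. It is *ordered* if one distinguished relation is a linear order. Strings, permutations, and ordered trees with their preorder are ordered graphs.

Let $G$ be a graph with universe $V$, and let $X\subseteq V$. For each binary relation, take the ranks over $\mathbb F_2$ of its submatrices indexed by $X\times(V\setminus X)$ and by $(V\setminus X)\times X$. Write $\rho(X)$ for the sum of all these ranks. The function $\rho$ is symmetric and submodular, and therefore
$$\rho(X\cap Y)+\rho(X\cup Y)\le\rho(X)+\rho(Y), \tag{1}$$
$$\rho(X\setminus Y)+\rho(Y\setminus X)\le\rho(X)+\rho(Y). \tag{2}$$

The graph has *width at most $w$* if there is a rooted binary tree with leaf set $V$ such that, for every node, the set $X$ of leaves below it has $\rho(X)\le w$. Width does not increase in induced subgraphs. A class has bounded width if and only if it has bounded clique-width [16, 19].

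## 3 For-programs

The loops in the programs of [2] run over the positions of a string, forwards or backwards. In a general structure, we let a formula specify the order of a loop.

**Definition 2.** *FO for-programs* are built from the empty program and instructions `output a`, where $a$ is a letter, using:

- sequential composition;
- `if` $\varphi$ `then` $P$;
- `for` $y$ `with` $\delta(y)$ `ordered by` $\lambda(y,y')$ `do` $P$.

Here $\varphi,\delta,\lambda$ are FO formulas that may mention the variables of enclosing loops, and $y$ ranges over single input elements. A loop is skipped if $\lambda$ is not a linear order on the elements satisfying $\delta$. *MSO for-programs* use MSO formulas instead.

**Example 3.** In an ordered tree, sort the pairs of leaves by the preorder position of their least common ancestor, and break ties lexicographically. This order has dimension 2. A program lists it with three loops: one over the ancestor $v$, one over the first leaf, and one over the second. A test checks that $v$ is the least common ancestor. Note that the outermost variable is not a coordinate of the pairs being listed.

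Every for-program defines an interpretation in the same logic. There is one component for each output instruction, whose tuples are the values of the enclosing loop variables. Two executions of output instructions are ordered by the first place where they part.

## 4 Equivalence

**Theorem 4.** *Suppose that $f$ is an FO interpretation on a monadically dependent class, or an MSO interpretation on a class of graphs of bounded clique-width.*

1. *If the outputs of $f$ are strings, then $f$ is computed by a for-program in the same logic.*
2. *If the outputs of $f$ are ordered graphs of bounded clique-width, then every MSO formula about the output, with first-order free variables, is equivalent to an MSO formula about the input.*

Applying item 2 to the formulas of a second interpretation gives the following.

**Corollary 5.** *MSO interpretations between classes of ordered graphs of bounded clique-width are closed under composition.*

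On a string, a two-way automaton can execute a loop over an MSO-definable order of positions [12]. Hence the MSO case of item 1 specialises to the translation into pebble transducers from [4].

The next theorem, proved in Appendix A, shows that the assumptions on inputs and outputs are the right ones.

**Theorem 6.**

1. *For a class $\mathcal C$ of finite structures, the following are equivalent:*
   - *(a) $\mathcal C$ is monadically dependent;*
   - *(b) on every class transduced from $\mathcal C$, every FO interpretation into strings is computed by an FO for-program;*
   - *(c) on every class transduced from $\mathcal C$, inverse images of regular languages under FO interpretations into strings are MSO-definable.*
2. *Let $f$ be an MSO interpretation from the class of ordered trees over some alphabet to ordered graphs. There is an algorithm that translates MSO sentences about the output into equivalent MSO sentences about the input if and only if the outputs of $f$ have bounded clique-width.*

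We first reduce the MSO case of Theorem 4 to the FO case. Expand the inputs with the finitely many relations defined by the formulas of $f$. The expanded class is monadically dependent. Otherwise an MSO transduction would produce all graphs from a class of bounded clique-width, whereas MSO transductions preserve bounded clique-width [10]. On the expanded class, $f$ is an FO interpretation. Any resulting program or formula is turned into one over the original vocabulary by substituting the MSO definitions. From now on, interpretations and programs are first-order.

**Enumerators.** An *enumerator* is a for-program that outputs tuples of its variables, each tagged by a component, instead of letters. It may have free variables, called *parameters*. The main technical result is the following lemma.

**Lemma 7.** *Let $\mathcal C$ be monadically dependent. Suppose that FO formulas with parameters $\bar p$ define a set $D$ of tagged tuples and a binary relation $\prec$ on $D$. There is an enumerator with parameters $\bar p$ that lists $D$ in the order $\prec$, for all structures in $\mathcal C$ and all values of $\bar p$ for which $\prec$ is a strict linear order.*

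Item 1 of Theorem 4 follows: list the output positions, and replace each output instruction by tests that determine the letter.

We use three simple operations on enumerators. Their output can be filtered by a formula. A uniquely defined element can be stored in a variable by a loop over a singleton. Finally, as in [4], two enumerators can be merged.

**Lemma 8 (Merging Lemma).** *Let $D_1,D_2$ be definable subsets of a definable linear order. If each is listed in this order by an enumerator, then so is $D_1\cup D_2$.*

*Proof.* By filtering, assume that the sets are disjoint. First list the elements of $D_2$ that precede all of $D_1$. Then list $D_1$. After each of its elements $x$, list the elements $y\succ x$ of $D_2$ for which no element of $D_1$ lies between $x$ and $y$. ∎

### 4.1 The Catching Lemma

We prove Lemma 7 by induction on the largest dimension $k$, for all monadically dependent classes at once. By the Merging Lemma, we may assume that there is one component. For $k=0$ a test suffices, and for $k=1$ a single loop. Let $k\ge2$.

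For each input and each choice of parameters that gives a nonempty linear order, form the structure $(A,D,\prec)$, where $A$ is the set of elements occurring in tuples of $D$. Let $\mathcal K$ be the class of these structures. It is transduced from $\mathcal C$, since parameters can be marked by unary predicates. Hence it is monadically dependent. It suffices to find an enumerator for $\mathcal K$, and then substitute the definitions of $A$, $D$ and $\prec$.

The set $A$ has a definable linear order $<$. To compare two elements, compare the first tuples in which they occur, and then their first coordinates of occurrence in that tuple.

Let $X\subseteq D$ and $i\in\{1,2\}$. An *$i$-fibre* of $X$ is a maximal subset of $X$ whose tuples agree outside coordinate $i$. An *end* of $X$ is the first or last tuple of a 1-fibre or a 2-fibre. The first tuple of a fibre is determined by $k-1$ coordinates, and so is the last. By the induction assumption and the Merging Lemma, the ends of any set that is definable with parameters can be listed by an enumerator.

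Fix a list $\theta_0,\theta_1,\dots$ that contains every FO formula with free variables among $x_1,\dots,x_k,y_1,y_2,\dots$. Allowing repetitions, we arrange that $\theta_0$ is "true" and that $\theta_n$ uses $y_j$ only for $j\le 2kn$.

We search for a tuple $z\in D$ in rounds. At the start of round $n$, tuples $\ell_0,r_0,\dots,\ell_{n-1},r_{n-1}$ have been defined. The round proceeds as follows.

- Substitute the entries of these tuples for $y_1,\dots,y_{2kn}$ in $\theta_n$. Let $X_n$ be the set of tuples of $D$ that satisfy the resulting formula.
- Let $E_n$ consist of all ends of $X_0,\dots,X_n$.
- If $z\in E_n$, then $z$ is *caught* and the search stops. Otherwise, let $\ell_n$ and $r_n$ be the elements of $E_n$ nearest to $z$ on the left and on the right.

The tuples $\ell_n,r_n$ exist because $E_0$ contains the first and last tuples of $D$. The open intervals $(\ell_n,r_n)$ are nested.

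**Lemma 9 (Catching Lemma).** *There is $N$ such that, in every structure from $\mathcal K$, every $z\in D$ is caught in one of the rounds $0,\dots,N$.*

*Proof of Lemma 7, assuming the Catching Lemma.* For $n=N,\dots,0$ we define an enumerator $P_n$ with parameters $\ell_0,r_0,\dots,\ell_{n-1},r_{n-1}$. It lists the interval $I=(\ell_{n-1},r_{n-1})$, with $I=D$ when $n=0$. The parameters will always be the values produced by the search for any $z\in I$.

The program $P_n$ runs through $E_n$ in order. At each $e\in E_n$, it outputs $e$ if $e\in I$. Next, suppose that $n<N$ and that $e$ has a successor $e'$ in $E_n$, with $\ell_{n-1}\preceq e\prec e'\preceq r_{n-1}$ if $n>0$. Then the program runs $P_{n+1}$ with $\ell_n=e$ and $r_n=e'$.

For $n=N$ this is correct because $I\subseteq E_N$, by the Catching Lemma. For $n<N$ it is correct because the gaps passed to $P_{n+1}$ partition $I\setminus E_n$. Thus $P_0$ lists $D$. ∎

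### 4.2 Proof of the Catching Lemma

Let $M$ be an elementary substructure of $\mathfrak M$. For finite tuples $\bar a,\bar b$ in $\mathfrak M$, write $\bar a\rhd\bar b$ if every formula with parameters from $M\cup\bar b$ that is satisfied by $\bar a$ is also satisfied by some tuple from $M$. In other words, the type of $\bar a$ over $M\cup\bar b$ is finitely satisfiable in $M$.

The following theorem is due to Shelah [20]. See [8, Theorem 1.1] for a proof, and [6] for the formulation for classes.

**Theorem 10 (Shelah's dichotomy).** *Let $\mathfrak M$ be a model of the first-order theory of a monadically dependent class, and let $M$ be an elementary substructure. If $\bar a\rhd\bar b$ and $c$ is a single element, then $\bar ac\rhd\bar b$ or $\bar a\rhd\bar bc$.*

Suppose that the Catching Lemma fails. For each $n$, a first-order formula says that $z$ survives rounds $0,\dots,n$. By compactness, there are an $\aleph_1$-saturated model $\mathfrak M$ of the theory of $\mathcal K$ and a tuple $z\in D$ that is never caught. As in finite structures, every nonempty definable set in $\mathfrak M$ has a first and a last element, both for $<$ and for $\prec$.

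Let $M$ be the set of elements definable from the entries of the tuples $\ell_n,r_n$. This set is countable. It is an elementary substructure by the Tarski–Vaught test, since each nonempty $M$-definable set of elements contains its $<$-minimum, which lies in $M$. Define
$$K=\bigcap_n(\ell_n,r_n),$$
and let $p$ be the type of $z$ over $M$. The set $K$ is convex, and it contains every tuple of type $p$. It has two further properties.

- **(K1)** $K$ contains no end of an $M$-definable subset of $D$. Indeed, every such subset is some $X_n$, and $(\ell_n,r_n)$ avoids $E_n$.
- **(K2)** $K$ contains no tuple whose first or second coordinate is in $M$. Indeed, for $m\in M$ and $i\in\{1,2\}$, every tuple in $\{t\in D:t_i=m\}$ is an end of this set.

Write $t[i\gets y]$ for the tuple $t$ with coordinate $i$ replaced by $y$. We first show that $z$ can be approached from both sides by changing one coordinate to an element of $M$.

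**Claim 11.** *Let $i\in\{1,2\}$, and let $X\subseteq D$ be $M$-definable with $z\in X$. There is $m\in M$ with $z[i\gets m]\in X$ and $z[i\gets m]\prec z$. The same holds with $\succ$ in place of $\prec$.*

*Proof.* The two statements are symmetric, so we prove the first. Let $F$ be the $i$-fibre of $X$ that contains $z$. For each $n$, the first tuple of $F\cap(\ell_n,r_n)$ is an end of the $M$-definable set $X\cap(\ell_n,r_n)$. It is at most $z$, and by (K1) it is not in $K$. Hence $F$ meets $(\ell_n,\ell_{n'}]$ for all sufficiently large $n'$.

Let $e$ realise the limit, along a nonprincipal ultrafilter on $\mathbb N$, of the types of the tuples $\ell_{n'}$ over $M\cup z$. Then $e\rhd z$ and $e\prec z$. Moreover, $F$ meets $(\ell_n,e]$ for every $n$. Let $t$ be the last tuple of $F$ with $t\preceq e$. It lies above every $\ell_n$ and below $z$, so $t\in K$. Note that $t=z[i\gets t_i]$.

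Apply Theorem 10 to $e\rhd z$ and the element $t_i$. If $e\rhd zt_i$, then the condition $t\preceq e\prec z$ is also satisfied by a tuple from $M$ in place of $e$. That tuple would be in $K$, contradicting (K2). Therefore $et_i\rhd z$. The element $t_i$ satisfies the formula "$z[i\gets y]\in X$ and $z[i\gets y]\prec z$", and hence so does an element of $M$. ∎

By Claim 11, the sets
$$\{m\in M: z[i\gets m]\in X\text{ and }z[i\gets m]\prec z\},$$
with $X$ ranging over the $M$-definable subsets of $D$ containing $z$, have the finite intersection property. Extend them to an ultrafilter $U_i^-$ on $M$. Define $U_i^+$ in the same way, using $\succ$.

For an ultrafilter $U$ on $M$ and a finite set $B$, call $c$ *$U$-generic over $B$* if it satisfies exactly those formulas $\varphi(y)$ over $M\cup B$ for which $\{m\in M:\varphi(m)\}\in U$. Such elements exist by saturation, and they satisfy $c\rhd B$.

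**Claim 12.** *Let $t$ have type $p$, let $B$ contain its entries, and let $c$ be $U_i^-$-generic over $B$. Then $t[i\gets c]$ has type $p$, and it precedes every tuple of $K$ with entries in $B$. For $U_i^+$, the same holds with "follows".*

*Proof.* The tuples $t$ and $z$ have the same type over $M$, so either can be used to define the sets that were put into $U_i^-$. It follows that $t[i\gets c]$ belongs to every $M$-definable $X$ containing $z$. Thus it has type $p$.

For $U_i^-$-almost all $m$ we have $t[i\gets m]\prec t$. This tuple is outside $K$ by (K2), so it precedes all of $K$. The second assertion follows by genericity. ∎

**Two chains.** Write $z=(a,b,\bar c)$, and abbreviate $(x,y,\bar c)$ to $\langle x,y\rangle$. Choose, in this order, elements
$$C=(\alpha_1,\beta_1,\alpha_2,\beta_2,\alpha_3),$$
each generic over $z$ and the elements chosen before it. Use $U_1^-$ for the $\alpha_i$ and $U_2^+$ for the $\beta_j$. The following properties hold.

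- **(C1)** Every $\langle\alpha_i,\beta_j\rangle$ has type $p$. To see this, apply Claim 12 twice, starting from $z$ and replacing coordinates in the order in which the elements were chosen. In particular, $\alpha_i$ and $a$ have the same type over $M$.
- **(C2)** $\langle\alpha_3,\beta_2\rangle\prec\langle\alpha_1,\beta_1\rangle\prec\langle\alpha_2,\beta_2\rangle$. This is Claim 12 applied to $\alpha_3$ and to $\beta_2$.
- **(C3)** $\alpha_2$ and $\alpha_3$ have the same type over $M\cup\bar c\cup\{\alpha_1\}$, since both are generic over this set for the same ultrafilter.
- **(C4)** $\alpha_i<a$ for all $i$, after reversing $<$ if necessary. Indeed, the $\alpha_i$ have the same type over $M\cup\{a\}$. They differ from $a$, because $a\notin M$ by (K2).

Let $\gamma$ be $U_2^-$-generic and let $\gamma^+$ be $U_2^+$-generic, both over $z$ and $C$. By Claim 12, both $\langle a,\gamma\rangle$ and $\langle a,\gamma^+\rangle$ have type $p$. By saturation, there is therefore a tuple $C'=(\alpha'_1,\beta'_1,\alpha'_2,\beta'_2,\alpha'_3)$ such that $(a,\gamma,\bar c,C')$ and $(a,\gamma^+,\bar c,C)$ have the same type over $M$.

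The tuple $C'$ also satisfies (C1)–(C4). Furthermore,
$$\gamma\rhd a\bar cC,\qquad \gamma\rhd a\bar cC',\qquad \langle\alpha'_i,\beta'_j\rangle\prec\langle a,\gamma\rangle\prec\langle\alpha_i,\beta_j\rangle\quad\text{for all }i,j. \tag{3}$$

**Claim 13.** *Some $\alpha'_i$ is smaller, in the order $<$, than every $\alpha_j$.*

*Proof.* Starting from $\gamma\rhd a\bar cC$, apply Theorem 10 to the five entries of $C'$, one at a time. This splits them into *outer* entries $\bar o$ and *inner* entries $\bar n$, with
$$\gamma\bar o\rhd a\bar cC\bar n. \tag{4}$$

We show that some $\alpha'_i$ is outer. Suppose that all three are inner. There are two cases.

- *Some $\beta'_j$ is inner.* By (3) and (4), there is $m\in M$ with $\langle\alpha'_1,\beta'_j\rangle\prec\langle a,m\rangle\prec\langle\alpha_1,\beta_1\rangle$. By (C1) and convexity, $\langle a,m\rangle\in K$. This contradicts (K2).
- *Both $\beta'_1$ and $\beta'_2$ are outer.* By (C2) and (4), there are $m_1,m_2\in M$ with $\langle\alpha'_3,m_2\rangle\prec\langle\alpha'_1,m_1\rangle\prec\langle\alpha'_2,m_2\rangle$. This formula distinguishes $\alpha'_2$ from $\alpha'_3$, contradicting (C3).

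Let $\alpha'_i$ be outer. By (C4), $\alpha'_i<a$. If $\alpha'_i\ge\alpha_j$ for some $j$, then (4) gives $m\in M$ with $\alpha_j\le m<a$. This is impossible, since $\alpha_j$ and $a$ have the same type over $M$. ∎

The proof of Claim 13 applies equally with $C$ and $C'$ exchanged. It uses only (C1)–(C4), the two relations $\rhd$ in (3), and the fact that $\langle a,\gamma\rangle$ lies between the two families of tuples. Hence some $\alpha_j$ is smaller than every $\alpha'_i$. This contradicts Claim 13 and proves the Catching Lemma. ∎

The argument gives no explicit bound on $N$.

## 5 Composition

Item 2 of Theorem 4 follows from Lemma 7 and the next lemma, which makes no assumption on the class of inputs.

**Lemma 14.** *Let $f$ be an FO interpretation whose outputs are ordered graphs of bounded width. Suppose that an enumerator lists the output universe in its order. Then every MSO formula about the output, with first-order free variables, is equivalent to an MSO formula about the input.*

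The enumerator divides the output into nested intervals. These intervals may be joined by edges in a complicated way, so their MSO types cannot be combined directly. We will regroup them into parts that have few kinds of connections to the rest.

### 5.1 The Cutting Lemma

**Lemma 15 (Cutting Lemma).** *Fix a vocabulary of ordered graphs and a number $w$. There are numbers $q,s$ and FO formulas with the following property. Let $G$ have universe $V$ and width at most $w$, and let $R\subseteq V$ be nonempty. In $(G,R)$, the formulas define a partition of $V\setminus R$ into possibly empty sets $P_{r,i}$, indexed by $r\in R$ and $i\in\{1,\dots,q\}$, with $\rho(P_{r,i})\le s$.*

The indexing by $R$ matters. It will allow us to quantify over sets of parts.

*Proof.* Put $t=2w$. We begin with three facts about $\rho$.

- **(R1)** A set $X$ is a union of at most $\rho(X)+1$ intervals. Indeed, choose one element in each maximal interval of $X$ and one in each gap between them. The order gives a nonsingular triangular submatrix whose size is the number of gaps.
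- **(R2)** For every $X$ there is a set $B$ of at most $2\rho(X)$ vertices such that $\rho(Y)\ge\rho(X)$ whenever $Y\cap B=X\cap B$. Take the rows and columns of a largest nonsingular submatrix in each matrix that defines $\rho(X)$.
- **(R3)** For every $B$, the set $V\setminus B$ can be partitioned into at most $2|B|+1$ sets $Z$ with $\rho(Z)\le t$. This is clear for $B=\emptyset$. Otherwise, in the tree witnessing the width, mark the leaves in $B$ and their least common ancestors. For each marked node $v$, let $u$ be its highest ancestor, possibly $v$ itself, that is strictly below the next marked ancestor; if there is no marked ancestor, let $u$ be the root. Take the leaves below $u$ that are not below $v$. These sets partition $V\setminus B$, and (2) gives the bound.

Let $S\subseteq V$. An *$S$-flap* is a set $X$ disjoint from $S$ with $\rho(X)\le t$. Singletons outside $S$ are $S$-flaps. An interval is *$S$-good* if it is contained in an $S$-flap. Let $\mathcal J(S)$ be the family of maximal nonempty $S$-good intervals.

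For $J\in\mathcal J(S)$, choose a set $X_J$ with $J\subseteq X_J\subseteq V\setminus S$ that minimises $\rho$. By (R1), a flap is described by a bounded tuple of endpoints, and we take the lexicographically first description. For a fixed number $j$, the condition $\rho(X)\le j$ is first-order. Thus $\mathcal J(S)$ and the map $J\mapsto X_J$ are FO-definable in $(G,S)$.

*Step 1: each vertex belongs to at most $t+1$ members of $\mathcal J(S)$.*

Fix a vertex $v$. The members containing $v$ have distinct right endpoints. For such an endpoint $u$, let $\mu(u)\le t$ be the minimum of $\rho$ over the sets that contain $[v,u]$ and avoid $S$. It suffices to show that $\mu$ is injective.

Suppose that $u<u'$ and $\mu(u)=\mu(u')$. Let $J$ be the member that ends in $u$, and let $Y$ attain $\mu(u')$. The set $X_J\cap Y$ contains $[v,u]$, so $\rho(X_J\cap Y)\ge\rho(Y)$. By (1), $X_J\cup Y$ is an $S$-flap. It contains the interval $J\cup[v,u']$, contradicting the maximality of $J$.

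*Step 2: each $S$-flap meets at most $c=2(t+1)^2$ members of $\mathcal J(S)$.*

By (R1), the flap is a union of at most $t+1$ good intervals. A maximal good interval that meets one of these must contain one of its endpoints. Apply Step 1.

*Step 3: if $J\in\mathcal J(S)$ and $Y$ is disjoint from $J$, then $\rho(Y\setminus X_J)\le\rho(Y)$.*

The set $X_J\setminus Y$ contains $J$ and avoids $S$, so $\rho(X_J\setminus Y)\ge\rho(X_J)$. Apply (2).

*Step 4: the partition.*

Order $\mathcal J(R)$ by left endpoints, and put
$$P_J=X_J\setminus\bigcup_{J'<J}X_{J'}.$$
These sets partition $V\setminus R$. To bound $\rho(P_J)$, first subtract those $X_{J'}$ for which $J'$ meets $X_J$. There are at most $c$ of them, and by (2) each increases $\rho$ by at most $t$. By Step 3, subtracting the remaining ones does not increase $\rho$. Hence $\rho(P_J)\le s$, where $s=(c+1)t$.

*Step 5: for $r\notin S$, the family $\mathcal J(S\cup\{r\})\setminus\mathcal J(S)$ has at most $q=(2c+1)(6t+4)c$ members.*

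Call $J\in\mathcal J(S)$ *spoiled* if it is not $(S\cup\{r\})$-good. In that case $r\in X_J$. Suppose that $J,J'$ are spoiled, with $J$ disjoint from $X_{J'}$ and $J'$ disjoint from $X_J$. By Step 3, the set $X_J\setminus X_{J'}$ is an $S$-flap. It contains $J$ and avoids $r$, which is impossible. So among any two spoiled intervals, one meets the chosen flap of the other. If there are $m$ spoiled intervals, Step 2 gives $\binom m2\le mc$, and hence $m\le2c+1$.

Every new member of $\mathcal J(S\cup\{r\})$ is strictly contained in some $J\in\mathcal J(S)$, and this $J$ is spoiled. Fix a spoiled $J$. Take the set given by (R2) for $X_J$, add $r$, and call the result $B$. Then $|B|\le2t+1$. Partition $V\setminus B$ as in (R3).

For each part $Z$, the set $X_J\cup Z$ agrees with $X_J$ on $B$. Therefore $\rho(X_J\cup Z)\ge\rho(X_J)$, and (1) gives $\rho(X_J\cap Z)\le t$. Together with singletons from $B$, these intersections cover $X_J\setminus\{r\}$ by at most $3|B|+1\le6t+4$ sets, each an $(S\cup\{r\})$-flap. By Step 2 applied to $S\cup\{r\}$, at most $(6t+4)c$ new members lie in $J$.

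*Step 6: the indexing.*

Assign $J\in\mathcal J(R)$ to the least $r\in R$ such that
$$J\in\mathcal J(\{r'\in R:r'\le r\}).$$
We have $\mathcal J(\emptyset)=\{V\}$ and $J\ne V$. Hence $J$ is new when $r$ is added, and Step 5 shows that at most $q$ intervals are assigned to each $r$. Let $P_{r,i}$ be $P_J$ for the $i$-th such interval, and let it be empty if there is none. All of this is FO-definable in $(G,R)$. ∎

### 5.2 Proof of Lemma 14

Let $A$ be the input universe and $G$ the output, of width at most $w$. Let $d$ exceed the nesting depth of loops in the enumerator, where outermost loops have depth 1.

For $j\ge1$, call two output elements *$j$-equivalent* if they are equal, or if both are output during one iteration of a loop of depth $j$. All elements are 0-equivalent. We call the equivalence classes *$j$-blocks*. They are intervals, each $(j+1)$-block lies in a $j$-block, and the $d$-blocks are singletons.

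Each element is output exactly once, so the instruction and the loop values that produce it are FO-definable from the element. In particular, blocks are FO-definable. Inside a $j$-block, a $(j+1)$-block is determined either by an output instruction, or by a loop together with one value of its variable.

**Claim 16.** *Let $j\in\{0,\dots,d\}$ and $m\in\mathbb N$. Suppose that FO formulas with parameters $\bar p$ define a set $P$ of output elements and some unary predicates on $P$. Let $H$ be the induced subgraph $G[P]$, expanded with these predicates. For every MSO sentence $\varphi$ there is an MSO formula $\psi(\bar p)$ about the input that expresses $H\models\varphi$ whenever $P$ meets at most $m$ of the $j$-blocks.*

The lemma is the case $j=0$ and $m=1$, with $P$ the whole output and with singleton predicates for the free variables.

*Proof.* We use downward induction on $j$. For $j=d$, the set $P$ has at most $m$ elements, and set quantifiers can be replaced by first-order ones. Let $j<d$, and assume that $P$ is nonempty.

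Let $R$ contain the first element of $P$ in each $(j+1)$-block that meets $P$. An element of $R$ is determined by three items: which of the at most $m$ relevant $j$-blocks contains it, a place in the code, and at most one element of $A$. So there are a fixed number $n$ and an FO-definable partial surjection from $\{1,\dots,n\}\times A$ onto $R$. Consequently, *MSO on the input can quantify over subsets of $R$*, by quantifying over $n$ subsets of $A$ and taking their image.

Apply the Cutting Lemma to $G[P]$ and $R$. By (R1), each part $P_{r,i}$ is a union of at most $s+1$ intervals of $G[P]$. These intervals avoid $R$, so each lies in a single $(j+1)$-block. Thus every part meets at most $s+1$ of the $(j+1)$-blocks.

Divide each part into *classes*, putting two elements together if they have the same relations with every element of $P$ outside the part. There are at most $2^s$ classes. Number them by their first elements, and add them to the part as unary predicates. The part and these predicates are FO-definable from $\bar p$ and $r$.

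Let $h$ be the quantifier rank of $\varphi$. By the induction assumption, for each MSO type $\tau$ of rank $h$, an MSO formula in $\bar p$ and $r$ says that the expanded part $P_{r,i}$ has type $\tau$.

For each of the finitely many types that can occur, fix one finite structure of that type. Obtain $H'$ from $H$ by replacing every nonempty part with the fixed structure of its type. Relations between different parts, or between a part and an element of $R$, depend only on the parts and classes involved. Define them in $H'$ by the same rule.

The structures $H$ and $H'$ have the same MSO type of rank $h$. In the Ehrenfeucht–Fraïssé game, Duplicator copies moves on $R$ and uses a winning strategy separately in each part. Since these strategies preserve classes, they also preserve the relations between parts.

The elements of $H'$ can be named by pairs $(r,e)$, with $r\in R$ and $e$ from a fixed finite set. Its universe and relations are MSO-definable in the input. For this we use the formulas for the types of parts, and FO formulas for the relations between classes. A subset of $H'$ is a fixed number of subsets of $R$, over which we can quantify. Substitution now translates $H'\models\varphi$ into the required formula $\psi(\bar p)$. ∎

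This completes the proof of Theorem 4.

## A Proof of Theorem 6

### A.1 Inputs

A class transduced from a monadically dependent class is monadically dependent. Hence (a) implies (b), by Theorem 4. Strings have bounded width, and a for-program lists the universe of the interpretation that it defines. Hence (b) implies (c), by Lemma 14.

Suppose that (a) fails. Then all finite graphs are transduced from $\mathcal C$, including directed and coloured ones, by subdividing and colouring edges. It therefore suffices to give one class of graphs on which the property in (c) fails. We use a type-counting argument with towers of exponentials, in the spirit of [13].

Let $\Gamma$ be the alternating group $A_5$. Maurer and Rhodes [18] proved that, for a finite simple nonabelian group, every function $\Gamma^n\to\Gamma$ is the value of a word built from variables and constants. Inverses are unnecessary, since they are positive powers.

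There is one *list of depth 0*. A *list of depth $h+1$* is a finite sequence whose entries are elements of $\Gamma$ or lists of depth $h$. For lists $a,b$ of equal depth, define a string $a\otimes b$ over $\Gamma$ as follows. At depth 0 it is empty. Otherwise, take $a$ and replace each entry $a'$ that is a list with a copy of $b$. Inside that copy, replace each entry $b'$ that is a list with $a'\otimes b'$.

**Claim 17.** *Let $n_0=1$ and $n_{h+1}=2^{n_h}$. There are lists $a_1,\dots,a_{n_h}$ and $b_1,\dots,b_{n_h}$ of depth $h$ such that the product of $a_i\otimes b_j$ in $\Gamma$ is $1$ if and only if $i=j$.*

*Proof.* The case $h=0$ is clear. For the induction step, index the new lists by subsets of $\{1,\dots,n_h\}$.

For a subset $S$, choose a word in $x_1,\dots,x_{n_h}$ whose value is $1$ exactly when $x_j=1$ for some $j\in S$. Substitute $b_j$ for $x_j$ to obtain $b_S$. If each $b_j$ in it is replaced by $a_i\otimes b_j$, the product is $1$ exactly when $i\in S$.

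For a subset $T$, choose a word whose value is $1$ exactly when $\{i:x_i=1\}=T$. Substitute $a_i$ for $x_i$ to obtain $a_T$. Then the product of $a_T\otimes b_S$ is $1$ exactly when $T=S$. ∎

View lists as labelled ordered trees, with ancestor and sibling orders and with the root at depth 0. Let $\mathfrak A(a,b)$ be the disjoint union of the trees of $a$ and $b$, with a predicate that distinguishes them and a binary relation "same depth".

The map $\mathfrak A(a,b)\mapsto a\otimes b$ is an FO interpretation of dimension 2. Its positions are the pairs $(x,y)$, with $x$ in $a$ and $y$ in $b$, of two kinds:

- $x$ is a group element at depth $d+1$, and $y$ is a list at depth $d$;
- $x$ is a list, and $y$ is a group element at the same depth.

The letter is the group element of the pair. Pairs are ordered lexicographically by the sequence $x_1,y_1,x_2,y_2,\dots$ of their ancestors at depths $1,2,\dots$. The relation "same depth" makes this order first-order.

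The strings with product $1$ form a regular language. Suppose that its inverse image is defined by an MSO sentence of quantifier rank $q$. For lists of depth $h$, add $h+1$ unary predicates to each tree to record depths. The structure $\mathfrak A(a,b)$ is obtained from the disjoint union of these expanded trees by a quantifier-free definition. Its rank $q$ type is therefore determined by their rank $q$ types.

The number of such types is bounded by a tower of exponentials in $h$ whose height depends only on $q$. For large $h$, this is less than $n_h$. Hence two expanded trees $a_i,a_j$ with $i\ne j$ have the same type. The sentence does not distinguish $\mathfrak A(a_i,b_i)$ from $\mathfrak A(a_j,b_i)$, contradicting Claim 17. ∎

### A.2 Outputs

Suppose that the outputs of $f$ have bounded clique-width. Fix an enumerator and a bound $w$ for $f$. The translation in Section 5.2 is then syntactic, except for the choice of one structure for each type that can occur. This choice is computable, because MSO satisfiability is decidable on graphs of clique-width at most a given bound [10].

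Conversely, suppose that the translation is computable. Since MSO satisfiability is decidable on trees, it is decidable on the outputs of $f$. The outputs are ordered, so this remains true for MSO extended with a predicate for even cardinality. Courcelle and Oum [11] proved that a class of undirected graphs on which satisfiability for this logic is decidable has bounded clique-width.

To apply their theorem, encode an output as an undirected graph. Replace each vertex $v$ by a star with leaves $v^0,\dots,v^m$, where $m$ is the number of binary relations. Join $u^i$ to $v^0$ when the $i$-th relation holds for $(u,v)$. The encoding has dimension 1, so decidability passes to the encoded graphs. They therefore have bounded clique-width. The outputs of $f$ are transduced from them, and hence have bounded clique-width as well. ∎
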